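\documentclass[letterpaper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the permuton limit for $q$-Demazure products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each letter of the staircase word for the longest element of $S_n$ with
probability $p$, and take the $q$-Demazure product of the kept letters.
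Tikhonov showed that the resulting permutation has the same permuton limit as
the $q=0$ model with parameter $p'=\frac{p(1-q)}{1-qp}$.
We give a short, self-contained proof of this theorem.
It uses no hydrodynamic limit theorem, no entropy solutions and no asymptotics
from integrable probability.
A single estimate, proved by induction on the word, both removes the reflecting
boundary and reduces the limit shape to the law of large numbers for coin flips.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

We write permutations in one-line notation, and let the generator $s_i$ of $S_n$
act by exchanging the entries in positions $i$ and $i+1$.

\begin{definition}[$q$-Demazure product]\label{def:product}
Let $q\in[0,1]$. To evaluate a word in $s_1,\dots,s_{n-1}$, start from the
identity permutation and read the letters from left to right. The letter $s_i$
is always applied if the entries in positions $i,i+1$ are in increasing order.
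Otherwise it is applied with probability $q$, independently of all other choices.
\end{definition}

Let $\sigma_n$ be the $q$-Demazure product of the random subword of
\begin{equation}\label{eq:staircase}
  s_{n-1}\,(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})
\end{equation}
in which the letters are kept independently with probability $p$.

For $q=0$, Morales, Panova, Petrov and Yeliussizov \cite{MPPY} proved that
$\sigma_n$ converges to a deterministic permuton $\mu_p$, and Defant
\cite{Def25} treated words of more general shapes. The case $q=1$ is studied in
\cite{MPPY,Def24}. For $0<q<1$, the existence of a limit was Conjecture~1.13 of
\cite{MPPY}. Tikhonov \cite{Tik} proved the conjecture and computed the limit.

The proof in \cite{Tik} views $\sigma_n$ as a stochastic six-vertex model with a
reflecting boundary, and bounds it between a model on the quadrant and a model
on a cylinder. It relies on the limit shape theorem of Borodin, Corwin and Gorin
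\cite{BCG}, on Aggarwal's hydrodynamic limit theorem and monotone coupling
\cite{Agg20}, and on Kru\v{z}kov's uniqueness theorem, and it requires tracking
a shock through a rarefaction fan. The proof given here needs none of these.
Nor does it assume the result for $q=0$, which it proves at the same time.

\subsection{Results}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals.
The permuton $\mu_\sigma$ of $\sigma\in S_n$ has density $n$ on the squares
$[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$.

\begin{definition}[Height function]
For $\sigma\in S_n$ and $x,y\in[0,1]$, put
\[
  H_\sigma(x,y):=\frac1n\,\#\{i\le\lfloor nx\rfloor:\ \sigma(i)>\lfloor ny\rfloor\}.
\]
\end{definition}

Throughout, $p\in(0,1)$ and $q\in[0,1)$ are fixed, and
\begin{equation}\label{eq:g}
  \kappa:=\frac{1-qp}{1-p}>1,\qquad
  g_\kappa(x,y):=
  \begin{cases}
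    x-y, & y\le x/\kappa,\\[3pt]
    \dfrac{(\sqrt{\kappa x}-\sqrt y)^2}{\kappa-1}, & x/\kappa\le y\le\kappa x,\\[7pt]
    0, & y\ge\kappa x.
  \end{cases}
\end{equation}

\begin{theorem}[Tikhonov \cite{Tik}]\label{thm:main}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item As $n\to\infty$, the random measures $\mu_{\sigma_n}$ have a deterministic
weak limit in probability, a permuton $\mu_{p,q}$.
\item We have $\mu_{p,q}=\mu_{p'}$, where $p'=\frac{p(1-q)}{1-qp}$.
\item For all $x,y\in[0,1]$,
\begin{equation}\label{eq:limit}
  \mu_{p,q}\bigl([0,x]\times[y,1]\bigr)=\min\{g_\kappa(x,y),\,1-y\}.
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{eq:limit} is a compact form of the piecewise formulas in
\cite{Tik}; see Remark~\ref{rem:formulas}.

\subsection{Strategy of proof}

In Section~\ref{sec:model} we let a word act on all particle configurations at
once. The key estimate, Lemma~\ref{lem:overtaking}, says that two consecutive
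colors which start in sorted order stay nearly sorted, whatever the word.
We use it twice. In Section~\ref{sec:hydro}, repeated halving turns it into a
variational formula for the height function on a rectangle. For Bernoulli
initial data, this formula gives the Legendre transform of the limit shape, and
hence $g_\kappa$. In Section~\ref{sec:coupling}, the same estimate shows that
passing from the rectangle to the staircase only truncates the height at $1-y$.

Several of the ideas have earlier sources. Balázs and Seppäläinen \cite{BS}
bounded overtaking among second class particles in ASEP by means of a reversible
measure; see also \cite[Lemma~B.1]{QS}. Drillick and Haunschmid-Sibitz
\cite{DHS} proved a six-vertex analogue. Lemma~\ref{lem:overtaking} is a variant
of these bounds, based on the reversibility of Mallows weights (see \cite{Buf}).
For $q=0$ the variational formula is exact. It is the envelope property of
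Seppäläinen \cite{Sep}, and a form of the Chan--Pflueger min-plus formula used
in \cite{Def25}. Recovering a limit shape from the flux by convex duality also
follows Seppäläinen. For $q>0$, Aggarwal, Corwin and Hegde \cite{ACH} obtained a
variational formula in the KPZ scaling limit, using overtaking bounds and
convergence to the directed landscape. Lemma~\ref{lem:bernoulli} is the known
stationarity of Bernoulli data \cite{Agg18}. Replacing the reflecting boundary
by a packed block is Tikhonov's idea, and related comparisons between a segment
and the line appear in \cite{AHR,BN,Zha}. The simplification comes from two
further steps: the halving argument in Proposition~\ref{prop:variational}, and
the small buffer in Proposition~\ref{prop:boundary}, which makes the packed
block act exactly like the boundary with high probability.

\section{From permutations to particle configurations}\label{sec:model}

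\subsection{Words as random maps}

Take any word in $s_1,\dots,s_{N-1}$. Give its letters independent random
\emph{marks}, which tell $s_i$ what to do with the entries $(u,v)$ in positions
$i,i+1$ of a vector in $\mathbb Z^N$:
\[
\begin{array}{lll}
  \text{\emph{idle}:} & (u,v)\mapsto(u,v), & \text{with probability } 1-p,\\[2pt]
  \text{\emph{swap}:} & (u,v)\mapsto(v,u), & \text{with probability } qp,\\[2pt]
  \text{\emph{sort}:} & (u,v)\mapsto(\max\{u,v\},\min\{u,v\}), & \text{with probability } (1-q)p.
\end{array}
\]
Applying the marked letters from left to right defines a random map
$\Phi\colon\mathbb Z^N\to\mathbb Z^N$. An increasing pair is exchanged with
probability $p$, and a decreasing pair with probability $qp$. So
$\Phi(1,2,\dots,N)$ has the law of the $q$-Demazure product of a random subword.

Each of the three operations rearranges the entries, preserves the
coordinatewise order of vectors, and commutes with nondecreasing functions
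applied entrywise. The same is therefore true of $\Phi$. In particular,
\begin{equation}\label{eq:merge}
  \Phi(f\circ c)=f\circ\Phi c\qquad\text{for nondecreasing } f\colon\mathbb Z\to\mathbb Z.
\end{equation}

We view $\eta\in\{0,1\}^N$ as a configuration of particles, and write
$\eta[k]:=\eta(1)+\dots+\eta(k)$. The \emph{step configurations} are
$\theta_k:=\mathbf 1_{(k,N]}$ for $0\le k\le N$. Fix an integer $0\le X\le N$,
and define the heights
\[
  h(\eta):=(\Phi\eta)[X],\qquad h_k:=h(\theta_k).
\]
Adding one particle to $\eta$ adds one particle to $\Phi\eta$ and removes none.
Hence
\begin{equation}\label{eq:lipschitz}
  0\le h(\eta')-h(\eta)\le\eta'[N]-\eta[N]\qquad\text{whenever }\eta\le\eta'.
\end{equation}
In particular, $h_k$ is nonincreasing in $k$ and $h_k+k$ is nondecreasing.
Also, $h_0=X$.

\subsection{The overtaking bound}

For $c\in\{0,1,2,3\}^N$, let
\[
  I(c):=\#\{(i,j):\ i<j,\ c(i)=1,\ c(j)=2\}.
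\]
Put $C:=\prod_{j\ge1}(1-q^{j/2})^{-1}<\infty$. We use the convention $0^0=1$.

\begin{lemma}\label{lem:overtaking}
Let $c_0\in\{0,1,2,3\}^N$ satisfy $I(c_0)=0$, and let $c_t$ be its image under
the first $t$ letters. Then $\PP(I(c_t)\ge m)\le Cq^{m/2}$ for all $t$ and all
$m\ge1$.
\end{lemma}

\begin{proof}
Let $\bar c$ denote $c$ with every $2$ replaced by $1$. By \eqref{eq:merge},
$\bar c_t$ evolves by the same rule as $c_t$. We claim that, for all $c$,
\begin{equation}\label{eq:domination}
  \PP(c_t=c)\le\nu_t(c):=q^{I(c)}\,\PP(\bar c_t=\bar c).
\end{equation}
This holds at $t=0$. So it suffices to check that the transition matrix of the
next letter $s_i$ sends $\nu_t$ to $\nu_{t+1}$. This can be done on each orbit
$\{c,s_ic\}$ separately.
\begin{itemize}
\item If $c(i)=c(i+1)$, the letter fixes $c$, and $\nu_{t+1}(c)=\nu_t(c)$.
\item If $\{c(i),c(i+1)\}=\{1,2\}$, then $s_i\bar c=\bar c$, so
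$\nu_{t+1}=\nu_t$ on the orbit. The weight of the pattern $12$ is $q$ times that
of $21$. The letter preserves such weights, since $12\to21$ has probability $p$
and $21\to12$ has probability $qp$.
\item Otherwise $I(s_ic)=I(c)$, and the transition probabilities on
$\{c,s_ic\}$ equal those on $\{\bar c,s_i\bar c\}$. The required identity is
the forward equation for $\bar c_t$, multiplied by $q^{I(c)}$.
\end{itemize}
This proves \eqref{eq:domination}.

The number of $2$'s is conserved. Given this number and $\bar c$, we can recover
$c$ from the list that records, for each $2$, how many $1$'s lie to its left.
This list is monotone, so it is a partition of the integer $I(c)$. If $\pi(j)$
denotes the number of partitions of $j$, then \eqref{eq:domination} gives
$\PP(I(c_t)=j)\le\pi(j)q^j$. Finally,
$\sum_{j\ge m}\pi(j)q^j\le q^{m/2}\sum_{j\ge0}\pi(j)q^{j/2}=Cq^{m/2}$.
\end{proof}

Below, $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

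\begin{corollary}\label{cor:cut}
Fix $\eta\in\{0,1\}^N$, $0\le k\le N$ and $m\ge1$. With probability at least
$1-Cq^{m/2}$,
\[
  \bigl|h(\eta)-\min\{h(\eta\vee\theta_k),\ h(\eta\wedge\theta_k)+\eta[k]\}\bigr|\le m.
\]
\end{corollary}

\begin{proof}
Let $c=2\eta+\theta_k$. It has $\eta[k]$ entries equal to $2$, all in $[1,k]$,
while its $1$'s lie in $(k,N]$. Thus $I(c)=0$. The indicators of $c\ge1$,
$c\ge2$ and $c\ge3$ are $\eta\vee\theta_k$, $\eta$ and $\eta\wedge\theta_k$.
By \eqref{eq:merge},
\begin{align*}
  A&:=h(\eta\vee\theta_k)-h(\eta)=\#\{i\le X:\ (\Phi c)(i)=1\},\\
  B&:=h(\eta\wedge\theta_k)+\eta[k]-h(\eta)=\#\{j>X:\ (\Phi c)(j)=2\}.
\end{align*}
So $0\le\min\{A,B\}\le AB\le I(\Phi c)$, and Lemma~\ref{lem:overtaking} applies.
\end{proof}

\section{Hydrodynamics on a rectangle}\label{sec:hydro}

\subsection{Model setup}

From now on, fix $x,y\in(0,1)$ and put
\[
  X=\lfloor nx\rfloor,\qquad Y=\lfloor ny\rfloor,\qquad R=n^2,\qquad N=R+n,
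  \qquad m=\lceil(\log n)^2\rceil.
\]
The map $\Phi$ and the heights $h(\eta)$, $h_k$ now refer to the
\emph{rectangular word}
\begin{equation}\label{eq:rectangle}
  \mathbf r_R\,\mathbf r_{R-1}\cdots\mathbf r_1,
  \qquad\text{where }\mathbf r_j:=s_js_{j+1}\cdots s_{j+n-1}.
\end{equation}
It has $n^3$ letters. \emph{With high probability} means with probability
tending to $1$ as $n\to\infty$. Since $q^{m/2}$ decays faster than any power of
$n$, polynomially many instances of Lemma~\ref{lem:overtaking} and
Corollary~\ref{cor:cut} can be combined by a union bound.

\subsection{General initial data}

\begin{proposition}[Variational formula]\label{prop:variational}
For each $\eta\in\{0,1\}^N$, with probability at least $1-C(N+1)^3q^{m/2}$,
\[
  \Bigl|h(\eta)-\min_{0\le k\le N}\bigl(h_k+\eta[k]\bigr)\Bigr|\le m\lceil\log_2N\rceil.
\]
\end{proposition}

\begin{proof}
For $0\le i\le j\le N$, let $\eta_{i,j}$ equal $0$ on $[1,i]$, $\eta$ on
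$(i,j]$, and $1$ on $(j,N]$. Put $G(i,j):=h(\eta_{i,j})+\eta[i]$, so that
$G(0,N)=h(\eta)$ and $G(k,k)=h_k+\eta[k]$. For $i\le k\le j$ we have
\[
  \eta_{i,j}\vee\theta_k=\eta_{i,k},\qquad
  \eta_{i,j}\wedge\theta_k=\eta_{k,j},\qquad
  \eta_{i,j}[k]=\eta[k]-\eta[i].
\]
By Corollary~\ref{cor:cut}, with the stated probability,
\begin{equation}\label{eq:split}
  \bigl|G(i,j)-\min\{G(i,k),G(k,j)\}\bigr|\le m\qquad\text{for all }i\le k\le j.
\end{equation}
On this event we show, by induction on $r$, that
\[
  \Bigl|G(i,j)-\min_{i\le k\le j}G(k,k)\Bigr|\le rm
  \qquad\text{whenever }1\le j-i\le2^r.
\]
For $r=0$ we have $j=i+1$, and $h_j\le h_i\le h_j+1$. If $\eta(j)=1$, then
$G(i,j)=G(i,i)\le G(j,j)$. If $\eta(j)=0$, then $G(i,j)=G(j,j)\le G(i,i)$.
The inductive step is \eqref{eq:split} with $k=\lfloor(i+j)/2\rfloor$.
Taking $(i,j)=(0,N)$ finishes the proof.
\end{proof}

\subsection{Bernoulli initial data}

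For $a\in(0,1)$, let
\[
  \varphi(a):=\frac{\kappa a}{1+(\kappa-1)a}.
\]

\begin{lemma}\label{lem:bernoulli}
Let $\eta\in\{0,1\}^N$ be independent of the marks, with independent entries of
mean $a$ on $[1,R]$ and of mean $b=\varphi(a)$ on $(R,N]$. Then $h(\eta)$ is
binomial with parameters $X$ and $b$.
\end{lemma}

\begin{proof}
The relation $b=\varphi(a)$ says that $(1-qp)\,a(1-b)=(1-p)(1-a)b$. Let one
letter act on two independent bits with means $(a,b)$. The probabilities of $00$
and $11$ do not change, and the probability of $10$ becomes
\[
  (1-qp)\,a(1-b)+p\,(1-a)b=b(1-a).
\]
So the outputs are independent with means $(b,a)$. It follows that the law stays
a product measure throughout \eqref{eq:rectangle}: the block $\mathbf r_j$
carries the mean $a$ in position $j$ past the $n$ means $b$ to its right. At the
end, the first $n$ entries have mean $b$.
\end{proof}

\subsection{Step initial data}

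We can now recover the limit shape of \cite{BCG}.

\begin{proposition}\label{prop:step}
We have $h_Y/n\to g_\kappa(x,y)$ in probability.
\end{proposition}

\begin{proof}
All limits in $n$ below are in probability. We first show that, for every
$a\in(0,1)$,
\begin{equation}\label{eq:legendre}
  L_n(a):=\frac1n\min_{0\le k\le N}(h_k+ak)\longrightarrow x\varphi(a).
\end{equation}
Take $\eta$ as in Lemma~\ref{lem:bernoulli}, so that $h(\eta)/n\to x\varphi(a)$.
Proposition~\ref{prop:variational}, applied conditionally on $\eta$, gives
\eqref{eq:legendre} with $\eta[k]$ in place of $ak$. To compare the two minima,
let $K=\lceil2n/a\rceil$, which is at most $R$ for large $n$. By the law of
large numbers, $n^{-1}\max_{k\le K}|\eta[k]-ak|\to0$. In particular,
$\eta[K]>n$ with high probability. Both minima are then attained at some
$k\le K$, because the term $k=0$ equals $X\le n$. This proves
\eqref{eq:legendre}.

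Suppose that $x/\kappa<y<\kappa x$. Then $a:=(\sqrt{\kappa x/y}-1)/(\kappa-1)$
lies in $(0,1)$ and satisfies $x\varphi'(a)=y$. Let $k_n$ be the smallest
minimizer in $L_n(a)$. Using $k_n$ as a candidate in $L_n(a\pm\varepsilon)$, we
get
\[
  \frac{L_n(a+\varepsilon)-L_n(a)}{\varepsilon}\le\frac{k_n}n
  \le\frac{L_n(a)-L_n(a-\varepsilon)}{\varepsilon}.
\]
Letting $n\to\infty$ and then $\varepsilon\downarrow0$ shows that
$k_n/n\to x\varphi'(a)=y$. Now $h_{k_n}=nL_n(a)-ak_n$, and
$|h_Y-h_{k_n}|\le|Y-k_n|$ by \eqref{eq:lipschitz}. Therefore
\[
  \frac{h_Y}n\longrightarrow x\varphi(a)-ay=\frac{(\sqrt{\kappa x}-\sqrt y)^2}{\kappa-1}.
\]

For the remaining values of $y$, compare $Y$ with $Y'=\lfloor ny'\rfloor$, where
$x/\kappa<y'<\kappa x$. (The previous paragraph did not use $y<1$, so it applies
to every such $y'$.) If $y\ge\kappa x$, use $0\le h_Y\le h_{Y'}$ and let
$y'\uparrow\kappa x$. If $y\le x/\kappa$, use $X\le h_Y+Y\le h_{Y'}+Y'$ and let
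$y'\downarrow x/\kappa$.
\end{proof}

\section{Coupling and the limit shape}\label{sec:coupling}

\subsection{From the rectangle to the staircase}

Erase all letters $s_n$ from \eqref{eq:rectangle}, keep the marks of the other
letters, and call the resulting map $\Psi$. It acts separately on $[1,n]$ and on
$(n,N]$. The letters acting on $[1,n]$ spell exactly the staircase word
\eqref{eq:staircase}. We may therefore take $\sigma_n$ to be the first $n$
entries of $\Psi(1,2,\dots,N)$. By \eqref{eq:merge},
\begin{equation}\label{eq:embedding}
  nH_{\sigma_n}(x,y)=(\Psi\theta_Y)[X].
\end{equation}

\begin{proposition}\label{prop:boundary}
With high probability, $\bigl|nH_{\sigma_n}(x,y)-\min\{h_Y,\,n-Y\}\bigr|\le3m$.
\end{proposition}

\begin{proof}
Let $k=n-m$, which exceeds $Y$ for large $n$, and let $\eta=\mathbf 1_{(Y,k]}$.
On $[1,n]$, the configuration $\eta$ is $\theta_Y$ with $m$ particles removed.
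By \eqref{eq:embedding}, and \eqref{eq:lipschitz} for the staircase word,
\begin{equation}\label{eq:buffer}
  \bigl|nH_{\sigma_n}(x,y)-(\Psi\eta)[X]\bigr|\le m.
\end{equation}

Next, run the full word \eqref{eq:rectangle} from $c_0=2\eta+\theta_k$. The
$2$'s of $c_t$ are the particles of the evolution of $\eta$, and there are
$N-n+m$ entries equal to $1$. A $2$ in a position $\ge n$ would have at least
$m$ of these to its left. But by Lemma~\ref{lem:overtaking}, with high
probability $I(c_t)<m$ for all $t\le n^3$. On this event no particle of $\eta$
ever reaches position $n$. Every letter $s_n$ then acts on two empty sites, so
$\Psi\eta=\Phi\eta$ and $(\Psi\eta)[X]=h(\eta)$.

Finally, $\eta\vee\theta_k=\theta_Y$, $\eta\wedge\theta_k=0$ and
$\eta[k]=n-Y-m$. By Corollary~\ref{cor:cut}, with high probability $h(\eta)$ is
within $m$ of $\min\{h_Y,\,n-Y-m\}$. Together with \eqref{eq:buffer}, this
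proves the claim.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:step} and~\ref{prop:boundary},
$H_{\sigma_n}(x,y)\to\min\{g_\kappa(x,y),1-y\}$ in probability for all
$x,y\in(0,1)$. The distribution function
$F_n(x,y):=\mu_{\sigma_n}([0,x]\times[0,y])$ is within $2/n$ of
$x-H_{\sigma_n}(x,y)$. It therefore converges in probability to
\[
  F(x,y):=\max\{x-g_\kappa(x,y),\ x+y-1\}.
\]
Each $F_n$ is $1$-Lipschitz in each variable and $F$ is continuous, so passing
to a finite grid gives $\sup_{[0,1]^2}|F_n-F|\to0$ in probability. Uniform
marginals and nonnegativity of the masses of rectangles pass to the limit. Thus
$F$ is the distribution function of a permuton $\mu_{p,q}$, and
$\mu_{\sigma_n}\to\mu_{p,q}$ weakly in probability. This proves (i) and (iii).

The function $x-g_\kappa(x,y)$ equals $(2\sqrt{\kappa xy}-x-y)/(\kappa-1)$ for
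$x/\kappa\le y\le\kappa x$, and $\min\{x,y\}$ otherwise. So $F$ is symmetric,
and conventions that replace $\sigma_n$ by its inverse give the same limit.
Our argument includes $q=0$, so $\mu_{p',0}$ is the permuton $\mu_{p'}$ of
\cite{MPPY}. Since $F$ depends only on $\kappa$, and
\[
  \frac1{1-p'}=\frac{1-qp}{1-p},
\]
the parameters $(p,q)$ and $(p',0)$ give the same permuton. This proves (ii).
\end{proof}

\begin{remark}[Comparison of formulas]\label{rem:formulas}
If $y\le1/\kappa$, the minimum in \eqref{eq:limit} equals $g_\kappa(x,y)$ for
all $x\in[0,1]$. If $y>1/\kappa$, it switches from $g_\kappa(x,y)$ to $1-y$ at
\[
  x=\kappa^{-1}\bigl(\sqrt y+\sqrt{(\kappa-1)(1-y)}\bigr)^2.
\]
This is the shock curve, and these are the two cases of
\cite[Section~4.4]{Tik}, where the letters $x$ and $y$ are interchanged.
The limit on the intermediate rows of the triangle \cite[Section~4.3]{Tik}
follows by rescaling. Indeed, after the first $S-1$ blocks of
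\eqref{eq:staircase}, the last $S$ entries form a copy of $\sigma_S$ shifted by
$n-S$.
\end{remark}

\begin{remark}[Fluctuations]
The error in Proposition~\ref{prop:boundary} is small enough to transfer
fluctuation results as well. Let $q>0$ and $x/\kappa<y<\kappa x$. The blocks
$\mathbf r_j$ with $j>Y$ fix $\theta_Y$. The other $Y$ blocks are rows of the
stochastic six-vertex model of \cite{BCG} with $b_1=p$ and $b_2=qp$, and $h_Y$
is its height function at $(X,Y)$. By \cite[Theorem~1.2]{BCG}, there is an
explicit $\varsigma=\varsigma(x,y)>0$ such that
$(ng_\kappa(x,y)-h_Y)/(\varsigma n^{1/3})$ converges in law to the GUE
Tracy--Widom distribution. If also $g_\kappa(x,y)<1-y$, then $h_Y<n-Y$ with high
probability, so
$\varsigma^{-1}n^{2/3}\bigl(g_\kappa(x,y)-H_{\sigma_n}(x,y)\bigr)$ has the same
limit. In this region, this identifies the fluctuation law discussed after
Conjecture~1.13 of \cite{MPPY}.
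\end{remark}

\end{document}
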